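\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\U}{\mathscr U}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\bt}{\mathbf t}
\newcommand{\m}{\mathfrak m}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The range of the regular atomic decomposition]{The range of the atomic decomposition of regular Hardy spaces on quaternionic Siegel upper half space and boundary values}
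\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Duong, Li, Wang and Wu proved that the regular Hardy space $H^p$ on the Siegel upper half space in $\HH^n$ has an atomic decomposition for $2/3<p\le1$, where $2/3$ is the limit of subharmonicity. We show that the decomposition continues to hold at and below $2/3$, but not for all $p>0$. The exponents in $(0,1]$ for which it holds form exactly an interval $(p_n,1]$, and $p_n$ stays away from both $0$ and $2/3$ uniformly in $n$. As an application, we prove that $p_n$ is also the threshold for Fatou's theorem: for every $p<p_n$, some function in $H^p$ is unbounded on almost every vertical ray.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Holomorphic Hardy spaces on the ball and on strongly pseudoconvex domains have atomic decompositions for all $0<p\le1$ (cf. \cite{GL,KL}). Behind this is the subharmonicity of $|f|^p$ for every $p>0$. For other Cauchy--Riemann systems, subharmonicity holds only above an index found by Stein and Weiss \cite{SW}. For the Cauchy--Fueter operator
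\[
\overline\partial_x=\partial_{x_0}+\mathbf i\partial_{x_1}+\mathbf j\partial_{x_2}+\mathbf k\partial_{x_3},\qquad x=x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k\in\HH,
\]
this index is $2/3$. An $\HH$-valued function of several quaternionic variables is \emph{regular} if this operator annihilates it in each variable.

Let $n\ge2$, and let $G=\mathscr H^{n-1}=\im\HH\times\HH^{n-1}$ be the quaternionic Heisenberg group, of homogeneous dimension $Q=4n+2$. The map $(t,\bt,y)\mapsto(t+|y|^2+\bt,y)$ identifies $\U=\R_+\times G$ with the Siegel upper half space $\{\re q_1>|q'|^2\}\subset\HH^n$. Write $f_t=f(t,\cdot)$. The Hardy space $H^p(\U)$ is the space of regular functions with
\[
\|f\|_{H^p(\U)}=\sup_{t>0}\|f_t\|_{L^p(G)}<\infty .
\]
Let $\PP:L^2(G)\to H^2(\U)$ be the Cauchy--Szeg\H o projection, whose kernel was computed in \cite{CMW}.

\begin{defn}[\cite{CDLWW}]
Let $0<p\le1$ and fix an integer $\alpha\ge[Q(1/p-1)]$. A $(p,\infty,\alpha)$-atom is a function $a:G\to\HH$ supported in a ball $B$, bounded by $|B|^{-1/p}$, and orthogonal to the polynomials of homogeneous degree at most $\alpha$. The space $H^p_{at}(\U)$ consists of the sums $\sum_j(\PP a_j)\lambda_j$, where the $a_j$ are atoms, $\lambda_j\in\HH$ and $\sum|\lambda_j|^p<\infty$. Its quasi-norm is the infimum of $(\sum|\lambda_j|^p)^{1/p}$.
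\end{defn}

Chang, Duong, Li, Wang and Wu \cite[Theorem 1.5]{CDLWW} proved that $H^p(\U)=H^p_{at}(\U)$ for $2/3<p\le1$. To our knowledge this is the largest range known. In view of the loss of subharmonicity, they expected the spaces with $p<2/3$ to behave in a completely different way.

On a Euclidean half space, harmonic gradients below the Stein--Weiss index were studied by Wolff \cite{W}, who constructed counterexamples for small $p$, and by Aleksandrov and Kargaev \cite{AK}; see also \cite{BW}. Those examples do not transfer directly to $\U$, where boundary values must satisfy a tangential system of differential equations.

\subsection{Statement of main results}

\begin{thm}\label{main}
There are numbers $p_n$, $n\ge2$, and an absolute constant $c_0$ with
\[
0<c_0\le\cdots\le p_4\le p_3\le p_2<\tfrac23
\]
such that the following holds in dimension $n$.

{\rm(1)} If $p_n<p\le1$, then $H^p(\U)=H^p_{at}(\U)$, with equivalent quasi-norms.

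{\rm(2)} If $0<p\le p_n$, then $H^p_{at}(\U)$ is a proper subspace of $H^p(\U)$.
\end{thm}

The proof goes through two inequalities. Put $f^+=\sup_{t>0}|f_t|$, and let $H^p_{max}$ be the space of regular functions with $f^+\in L^p(G)$. We shall see that $H^p_{max}=H^p_{at}(\U)$ for all $0<p\le1$, and that its elements have boundary values $f_0=\lim_{t\to0}f_t$ almost everywhere. Consider the statements
\begin{align}
\|f^+\|_{L^p}&\le C\|f_0\|_{L^p}\quad\text{for all }f\in H^p_{max},\tag{$A_p$}\\
\|f^+\|_{L^{p,\infty}}&\le C\|f_0\|_{L^p}\quad\text{for all }f\in H^p_{max}.\tag{$W_p$}
\end{align}
The atomic decomposition of $H^p(\U)$ turns out to be equivalent to $(A_p)$.

\medskip
\noindent Part 1. The endpoint of subharmonicity.

\begin{thm}\label{endpoint}
$(A_{2/3})$ holds.
\end{thm}

The reason is that $|f|^{2/3}$ is harmonic only for constants and Cauchy--Fueter kernels, and these oscillate much less at small scales than at large ones. Hence the Laplacian of $|f|^{2/3}$, summed over all scales, controls the oscillation of $f$.

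\medskip
\noindent Part 2. Dependence on the exponent.

\begin{thm}\label{interval}
{\rm(1)} If $0<q<p\le1$, then $(W_q)$ implies $(A_p)$.

{\rm(2)} If $0<p\le1$ and $(A_p)$ holds, then $(A_q)$ holds for all $q<p$ sufficiently close to $p$.
\end{thm}

Statement (2) is a stability result of the kind proved for interpolation scales by Kalton and Mitrea \cite{KM}, following \v Sne\u\i berg. We give a direct proof.

\medskip
\noindent Part 3. Failure for small exponents.

\begin{thm}\label{failure}
There is $c_0\in(0,1)$ such that $(A_{c_0})$ fails in every dimension $n\ge2$.
\end{thm}

We use Wolff's correction method \cite{W}. It requires a decaying regular function $b$ with $\int_G(|1+b_0|^{c_0}-1)<0$. The main work is to construct $b$ with an exponent independent of $n$, and for this we use the generalized analytic functions of Bers and Vekua \cite{V}.

\subsection{Application to boundary values}

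\begin{thm}\label{fatou}
{\rm(1)} If $p_n<p\le1$, every $f\in H^p(\U)$ has admissible limits $f_0$ almost everywhere. Moreover $f_t\to f_0$ in $L^p$, and $\|f\|_{H^p(\U)}\approx\|f_0\|_{L^p}$.

{\rm(2)} If $0<p<p_n$, there is $f\in H^p(\U)$ such that $\limsup_{t\to0}|f(t,g)|=\infty$ for almost every $g\in G$.
\end{thm}

We do not determine the numerical value of $p_n$. The bounds $c_0>0$ and $p_2<2/3$ both use compactness and are not explicit. We also leave open whether Fatou's theorem holds at $p=p_n$.

Section 2 collects the facts we need about the flat model. Theorems \ref{endpoint}, \ref{interval} and \ref{failure} are proved in Sections 3, 4 and 5, which are independent of each other. Theorem \ref{main} is deduced in Section 6 and Theorem \ref{fatou} in Section 7.

\section{The flat model and maximal functions}

The group law is $(\bt,y)(\bt',y')=(\bt+\bt'+2\im\sum\bar y_ly_l',\,y+y')$. We use the dilations $\delta_r(\bt,y)=(r^2\bt,ry)$, the norm $\|(\bt,y)\|=(|y|^4+|\bt|^2)^{1/4}$ and the distance $d(g,g')=\|g'^{-1}g\|$. Put $\br g=1+\|g\|$, and write $\|\cdot\|_p$ and $\|\cdot\|_{p,\infty}$ for the quasi-norms of $L^p$ and $L^{p,\infty}$. If $f$ is regular, then so are $fc$ for $c\in\HH$, the derivatives of $f$ in $(t,\bt)$, the \emph{vertical translates} $f(\varepsilon+\cdot,\cdot)$ with $\varepsilon>0$, and
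\[
f_{\gamma,r}(t,g)=f\big(t/r^2,\delta_{1/r}(\gamma^{-1}g)\big),\qquad \gamma\in G,\ r>0 .
\]

Regular functions are harmonic in the coordinates of $\HH^n$. The Hardy--Littlewood mean value inequality \cite[\S9, Lemma 2]{FeS} and the invariance above give, for every $r>0$ and every derivative $D$ of order $k\ge0$ in $(t,\bt)$,
\begin{equation}\label{int}
|t^kDf(t,g)|^r\le Ct^{-1-Q/2}\int_{t/2}^{2t}\int_{B(g,\sqrt t)}|f|^r .
\end{equation}
In particular $|f(t,g)|\le Ct^{-Q/2p}\|f\|_{H^p(\U)}$. Thus $H^p(\U)$ and $H^p_{max}$ are complete, and vertical translates of their elements are bounded and lie in $H^2(\U)$. For a function $u$ on $\U$ and a parameter $\lambda>0$, let
\[
\NN u(g)=\sup_{t,g'}|u(t,g')|\big(1+d(g,g')/\sqrt t\big)^{-\lambda}.
\]
Let $M_r\varphi=(M|\varphi|^r)^{1/r}$, where $M$ is the Hardy--Littlewood operator. By \eqref{int}, $\NN f\le CM_{Q/\lambda}f^+$ for regular $f$. Hence
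\begin{equation}\label{tang}
\|\NN f\|_p\le C\|f^+\|_p,\qquad \|\NN f\|_{p,\infty}\le C\|f^+\|_{p,\infty}\qquad(\lambda>Q/p).
\end{equation}

We use the following known results.

\smallskip
(a) \emph{The Cauchy--Szeg\H o kernel} \cite{CMW}. Each $f\in H^2(\U)$ has an $L^2$ boundary value $f_0$, and $f=\PP f_0$. The operator $\PP_t\varphi=(\PP\varphi)_t$ has the kernel
\[
K(t,g,g')=\mathfrak s(t+|y|^2+\bt),\qquad (\bt,y)=g'^{-1}g,\qquad \mathfrak s(x)=c\,\partial_{x_0}^{2n-2}\big(\bar x|x|^{-4}\big),
\]
with $c$ real. So $\PP_t$ is self-adjoint. If $Y$ is a left invariant differential operator of homogeneous degree $m$, then by homogeneity
\begin{equation}\label{ker}
|\partial_t^kY_{g'}K(t,g,g')|\le C\big(\sqrt t+d(g,g')\big)^{-Q-2k-m}.
\end{equation}

(b) \emph{The heat equation} \cite[Theorem 1.4]{CDLWW}. Regular functions satisfy $\partial_tf=\mathcal Lf$, where $\mathcal L=\frac1{8(n-1)}\sum Y_j^2$ and the $Y_j$ are the standard horizontal vector fields. If $f\in H^2(\U)$, then $t\mapsto f_t$ is smooth in $L^2$ by \eqref{int}, so $f_{t+s}=e^{t\mathcal L}f_s$ for $s\ge0$. Therefore $\|f^+\|_2\le C\|f_0\|_2$, and $f$ has admissible limits almost everywhere.

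\smallskip
(c) \emph{Hardy spaces on $G$} \cite[Chapters 3, 4 and Proposition 8.4]{FoS}. Fix $r\in(0,1]$, and let $\MM$ be a grand maximal operator of sufficiently high order. For $r\le p\le1$, the quasi-norm $\|\MM\varphi\|_p$ of $H^p(G)$ is equivalent to the atomic quasi-norm, and to the $L^p$ quasi-norm of the nontangential maximal function of $e^{t\mathcal L}\varphi$. If $\varphi\in H^p(G)\cap L^2$ and $\Omega_k=\{\MM\varphi>2^k\}$, the Calder\'on--Zygmund decomposition gives, in $L^2$,
\begin{equation}\label{CZ}
\varphi=\sum_{k\in\mathbb Z}\varphi^k,\qquad \varphi^k=\sum_ia^k_i,\qquad |a_i^k|\le C2^k1_{B_i^k},\qquad \sum_i1_{B_i^k}\le C1_{\Omega_k}.
\end{equation}
Here the $B^k_i$ are balls, the moments of $a_i^k$ vanish up to degree $[Q(1/r-1)]$, and $C$ does not depend on $p$.

\smallskip
The next proof follows the scheme of \cite{CDLWW}.

\begin{prop}\label{atmax}
For $0<p\le1$ we have $H^p_{at}(\U)=H^p_{max}$, with equivalent quasi-norms. Every element has admissible limits almost everywhere.
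\end{prop}

\begin{proof}
Let $a$ be an atom on $B(\gamma,r)$. On a fixed large multiple of this ball, estimate $(\PP a)^+$ by (b) and H\"older's inequality. Outside it, Taylor's formula and \eqref{ker} give
\[
(\PP a)^+(g)\le Cr^{-Q/p}\big(r/d(g,\gamma)\big)^{Q+\alpha+1}.
\]
Thus $\|(\PP a)^+\|_p\le C$, and $H^p_{at}(\U)\subset H^p_{max}$.

Conversely, let $f\in H^p_{max}$. By (b), (c) and \eqref{tang}, $\|f_s\|_{H^p(G)}\le C\|f^+\|_p$ for all $s>0$. Along some sequence $s\to0$, $f_s$ converges to a tempered distribution $\varphi$, and $f_t=e^{t\mathcal L}\varphi$. By (c), $\varphi=\sum a_j\lambda_j$ with $\sum|\lambda_j|^p\le C\|f^+\|_p^p$. The operator $e^{t\mathcal L}$ maps $H^p(G)$ boundedly into $L^p\cap L^\infty\subset L^2$. Taking adjoints in $e^{t\mathcal L}\PP_t=\PP_{2t}$ gives $\PP_te^{t\mathcal L}=\PP_{2t}$. Hence $f_{2t}=\PP_tf_t=\sum(\PP_{2t}a_j)\lambda_j$.

The partial sums lie in $H^2(\U)$, so the last assertion follows from (b) and \eqref{tang}.
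\end{proof}

By monotone and dominated convergence, it suffices to verify $(A_p)$ for vertical translates of elements of $H^p_{max}$.

\begin{lem}\label{dim}
If $(A_p)$ holds in dimension $n$, it holds in dimension $n+1$.
\end{lem}

\begin{proof}
Freezing the last coordinate of $y$ in a regular function gives a regular function in one dimension less. Apply $(A_p)$ to it and integrate in that coordinate.
\end{proof}

\section{The endpoint of subharmonicity: proof of Theorem \ref{endpoint}}

In this section $p=2/3$, and $\phi$ is a regular function of one variable $x=(x_0,x')$. We write $(e_0,\dots,e_3)=(1,\mathbf i,\mathbf j,\mathbf k)$ and $E(x)=\bar x|x|^{-4}$. The argument takes place in a flat half space, which is the setting of \cite{W,AK}, and we claim no priority for it in that setting.

\subsection{The case of equality}
By \cite{SW}, $\mu=\Delta|\phi|^p$ is a nonnegative measure. The following computation is the refined Kato inequality with its case of equality (cf. \cite{CGH}). Where $\phi\ne0$, put
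\[
\theta_l=(\partial_l\phi)\phi^{-1},\qquad a_l=\re\theta_l,\qquad a=\sum a_le_l,\qquad \pi_l(a)=\tfrac43a_l-\tfrac13\bar e_la .
\]
Since $\sum e_l\theta_l=0$, both $\sum\re(\bar\theta_l\pi_l(a))$ and $\sum|\pi_l(a)|^2$ equal $\frac43|a|^2$. Therefore
\begin{equation}\label{kato}
\Delta|\phi|^p=p|\phi|^p\Big(\sum|\theta_l|^2-\tfrac43|a|^2\Big)=p|\phi|^p\sum|\theta_l-\pi_l(a)|^2 .
\end{equation}

\begin{lem}\label{rigid}
{\rm(1)} If $\phi\neq0$ and $\Delta|\phi|^p=0$ on a ball, then $\phi$ is constant there or has the form $E(x-b)c$.

{\rm(2)} If a smooth function $\chi$ satisfies $\partial_l\chi=\pi_l(\nabla\re\chi)$ for all $l$ on a domain, then $\chi$ is affine.
\end{lem}

\begin{proof}
Put $\psi=|\phi|^{-4/3}\phi$ in case (1), and $\psi=\chi-\frac43\re\chi$ in case (2). In both cases $\partial_l\psi=\bar e_l\beta$ for a function $\beta$ independent of $l$. Equality of mixed derivatives gives first $\partial_l\beta=\bar e_l\partial_0\beta$, and then $\bar e_1\bar e_2\partial_0\beta=\bar e_2\bar e_1\partial_0\beta$. So $\beta$ is constant and $\psi=\bar x\beta+\beta'$. This proves (2). For (1), use $\phi=\psi|\psi|^{-4}$.
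\end{proof}

\subsection{Decay of oscillation}
A Whitney cube of side $\ell(I)=\ell$ is a set $I=[\ell,2\ell]\times J$, where $J\subset\R^3$ is a closed dyadic cube of side $\ell$. For a compact set $S$, let $\osc_S\phi$ be the diameter of $\phi(S)$, and put
\[
e(S)=(\osc_S\phi)^2\big(\max_S|\phi|\big)^{p-2},
\]
with $e(S)=0$ if $\phi$ vanishes on $S$. Then $e(S)\le4(\osc_S\phi)^p$, and $e(S)$ is continuous under uniform convergence. If $S$ is a connected union of $k$ cubes $I$, then $e(S)\le k\sum e(I)$.

Let $I_0=[1,2]\times[0,1]^3$. For a small dyadic number $\delta$, let $\mathcal I$ be the family of the $\delta^{-3}$ Whitney cubes of side $\delta$ below $I_0$, and let $R=[\delta/2,4]\times[-2,4]^3$.

\begin{lem}\label{decay}
There is $\delta$ with the following property. For every $\eta>0$ there is $C_\eta$ such that all $\phi$ regular near $R$ satisfy
\begin{equation}\label{dec}
\delta^3\sum_{I\in\mathcal I}e(I)\le\tfrac12e(I_0)+\eta\,e(R)+C_\eta\,\mu(R).
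\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\phi=E(x-b)$, with $b$ outside the interior of $R$. Then $e(I)\le C\delta^2\dist(b,I)^{-4}$ and $\dist(b,I)\ge\delta/2$ for $I\in\mathcal I$. The oscillation of $|\phi|$ alone gives $e(I_0)\ge c(1+|b|)^{-4}$. The left side of \eqref{dec} is at most $C\delta$ if $|b|\le10$, and at most $C\delta^2|b|^{-4}$ otherwise. Fix $\delta\le1/2$ so small that it is at most $\frac12e(I_0)$ for all such $b$.

Suppose now that, for some $\eta$, functions $\phi_j$ violate \eqref{dec} with $C_\eta=j$. After right multiplication by constants, $|\phi_j|\le1$ on $R$ and $\phi_j=1$ at a point of $R$. Passing to a subsequence, let $\varepsilon_j=\osc_R\phi_j\to\varepsilon$.

If $\varepsilon>0$, a subsequence converges locally uniformly in the interior of $R$ to a regular function $\phi$. Since $\mu_j(R)\to0$, Lemma \ref{rigid} and analytic continuation show that $\phi$ is constant, or equals $E(x-b)c$ with $b$ outside the interior of $R$. But in the limit the left side of \eqref{dec} is at least $\frac12e(I_0)+\eta\varepsilon^2$. This contradicts the choice of $\delta$.

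If $\varepsilon=0$, write $\phi_j=1+\varepsilon_j\chi_j$, so that $|\chi_j|\le1$. A subsequence of $\chi_j$ converges smoothly in the interior of $R$ to some $\chi$. The left side of \eqref{dec} is $O(\varepsilon_j^2)$, so $\mu_j(R)=o(\varepsilon_j^2)$. By \eqref{kato} and Lemma \ref{rigid}, $\chi$ is affine. Dividing the violated inequality by $\varepsilon_j^2$, we get in the limit
\[
\delta^2(\osc_{I_0}\chi)^2\ge\tfrac12(\osc_{I_0}\chi)^2+\eta,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Let $f$ be a vertical translate of an element of $H^p_{max}$, and put $\phi(x_0,x')=f(x_0,x',y)$. This function is regular near the closed half space and tends to $0$ as $x_0\to\infty$. For almost every $y$, its radial maximal function is in $L^p(\R^3)$. By \cite[\S\S8--9]{FeS}, its nontangential maximal function $\phi^*$, of a fixed large aperture, and its area integral $S\phi$ satisfy $\|\phi^*\|_p\approx\|S\phi\|_p<\infty$.

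Put $\Sigma_\ell=\ell^3\sum_{\ell(I)=\ell}e(I)$. These numbers are finite, and by dominated convergence they tend to $0$ as $\ell\to0$ and as $\ell\to\infty$. Summing rescaled copies of \eqref{dec} gives
\[
\Sigma_{\delta\ell}\le\tfrac12\Sigma_\ell+C\eta\sum_{\delta\ell/2\le\ell'\le2\ell}\Sigma_{\ell'}+C'_\eta\int_{\delta\ell/2\le x_0\le4\ell}x_0\,d\mu ,
\]
with $C$ independent of $\eta$. Fix $\eta$ small, sum over a finite range of dyadic $\ell$, absorb, and let the range increase. We obtain $\Sigma:=\sum_\ell\Sigma_\ell\le C\int x_0\,d\mu$.

The function $m(t)=\int|\phi(t,x')|^pdx'$ is continuous on $[0,\infty)$ and tends to $0$ at infinity. Its second derivative is the projection of $\mu$ to the $x_0$-axis. Hence $\int x_0\,d\mu=m(0)$.

By interior gradient estimates,
\[
S\phi(x')^2\le C\sum_I(\osc_I\phi)^2\le C\phi^*(x')^{2-p}\sum_Ie(I),
\]
where $I=[\ell,2\ell]\times J$ runs over the cubes with $\dist(x',J)\le20\ell$. H\"older's inequality now gives
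\[
\|\phi^*\|_p^p\le C\|S\phi\|_p^p\le C\big(\|\phi^*\|_p^p\big)^{1-p/2}\Sigma^{p/2}.
\]
Thus $\|\phi^*\|_p^p\le C\Sigma\le Cm(0)$. Integrate in $y$.
\end{proof}

\section{Dependence on the exponent: proof of Theorem \ref{interval}}

\subsection{A localized estimate}
In this subsection and the next we assume $(W_q)$ and fix $\lambda>Q/q$. Let $\mathcal B$ be the class of vertical translates of elements of $H^2(\U)$.

\begin{lem}\label{local}
Let $m=2\lambda+1$ and $w(g)=\br g^{-m}$. There are $\delta,C>0$ such that for $f\in\mathcal B$,
\[
\|\NN(wf1_{t\le1})\|_{q,\infty}\le C\|wf_0\|_q+CS(f),\qquad S(f)=\sup_{\delta\le t\le4,\ g\in G}\br g^{-\lambda-1}|f(t,g)| .
\]
\end{lem}

\begin{proof}
Put $u=wf1_{t\le1}$ and $A=\|\NN u\|_{q,\infty}$. Note that $\NN(\br\cdot^{-\lambda}1_{t\le1})\le\br\cdot^{-\lambda}\in L^q$. In particular $A<\infty$. Fix an integer $k$ with $2k>m+\lambda+2$, and let $c_k=4^k/(2k-1)!$. For $\delta\le1/2$, Taylor's formula gives
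\[
f^\delta_t:=c_k\int_0^\delta s^{2k-1}(\partial_t^{2k}f)_{t+2s}\,ds=f_t-\sum_{j<2k}\frac{(-2\delta)^j}{j!}(\partial_t^jf)_{t+2\delta}.
\]
By \eqref{int},
\begin{equation}\label{low}
w|f-f^\delta|\le C_\delta S(f)\br g^{-\lambda}\qquad(0\le t\le1).
\end{equation}
We compare $wf^\delta$ with the regular function
\[
F(t,g')=c_k\int_0^\delta\int_Gs^{2k-1}\partial_t^kK(t+s,g',g'')\,w(g'')\,\partial_t^kf(s,g'')\,dg''ds .
\]
Since $\partial_t^kf$ is bounded, \eqref{ker} shows that $F$ is continuous up to $t=0$ and $|F|\le C_fw$. So $F\in H^q_{max}$. By the reproducing formula, replacing $w(g'')$ by $w(g')$ in the integral gives $wf^\delta$.

Write $d=d(g',g'')$ and $\rho=(\sqrt{t+s}+d)/\sqrt s$. Then
\[
|w(g')-w(g'')|\le Cd(1+d)^{m+1}\br{g'}^{-1}w(g'')\le C\sqrt s\,\rho^{m+2}\br{g'}^{-1}w(g''),
\]
and therefore
\begin{equation}\label{comm}
|F-wf^\delta|(t,g')\le\frac C{\br{g'}}\int_0^\delta\sqrt s\int_Gs^{-Q/2}\rho^{-Q-2k+m+2}\,w(g'')|s^k\partial_t^kf(s,g'')|\,dg''\frac{ds}s .
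\end{equation}
By \eqref{int}, for every $g\in G$,
\begin{equation}\label{two}
w(g'')|s^k\partial_t^kf(s,g'')|\le C\min\Big\{\NN u(g)\big(1+d(g,g'')/\sqrt s\big)^\lambda,\ As^{-Q/2q}\Big\}.
\end{equation}
The second bound holds because $\NN u\ge2^{-\lambda}|u(s,\gamma)|$ on $B(\gamma,\sqrt s)$. As $1+d(g,g'')/\sqrt s\le\rho\,(1+d(g,g')/\sqrt t)$, the first bound yields
\begin{equation}\label{c1}
\NN(F-wf^\delta)\le C\sqrt\delta\,\NN u .
\end{equation}
Next take $t=0$ and $g'=g$ in \eqref{comm}. Use the geometric mean of the two bounds in \eqref{two}, with weights $1-\theta$ and $\theta=q/2Q$. This gives
\[
|F_0-wf_0^\delta|\le C\delta^{1/4}A^\theta\br g^{-1}(\NN u)^{1-\theta}.
\]
By Kolmogorov's inequality, $\int_{B(0,2^j)}(\NN u)^{(1-\theta)q}\le C2^{jq/2}A^{(1-\theta)q}$. Summing over dyadic annuli, we get
\begin{equation}\label{c2}
\|F_0-wf^\delta_0\|_q\le C\delta^{1/4}A .
\end{equation}
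By $(W_q)$ and \eqref{tang}, $\|\NN F\|_{q,\infty}\le C\|F_0\|_q$. Together with \eqref{low}, \eqref{c1} and \eqref{c2}, this gives
\[
A\le C\|wf_0\|_q+C_\delta S(f)+C\delta^{1/4}A,
\]
where $C$ is independent of $\delta$. Choose $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{interval} (1)}
The next lemma takes the place of the submean value inequality.

\begin{lem}\label{submean}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that for $f\in\mathcal B$,
\[
|f(1,0)|\le C_\varepsilon\|\br\cdot^{-\lambda}f_0\|_q+\varepsilon\|\br\cdot^{-\lambda}f^+\|_q .
\]
\end{lem}

\begin{proof}
Otherwise there are $f^j\in\mathcal B$ such that $|f^j(1,0)|=1$, the numbers $\|\br\cdot^{-\lambda}(f^j)^+\|_q$ are bounded, and $\|\br\cdot^{-\lambda}f^j_0\|_q\to0$. By \eqref{int}, $f^j$ and each of its derivatives in $(t,\bt)$ are $O(\br g^\lambda)$, uniformly in $j$ and locally uniformly in $t>0$. We may assume that $f^j\to f$ locally uniformly, where $f$ is regular and $|f(1,0)|=1$.

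We have $S(f^i-f^j)\to0$ as $i,j\to\infty$. Lemma \ref{local} and Fatou's lemma give $\|w\sup_{t\le1}|f_t-f_t^j|\|_{q,\infty}\to0$. Since
\[
\limsup_{t\to0}|f_t|\le\sup_{t\le1}|f_t-f^j_t|+|f^j_0|,
\]
it follows that $f_t\to0$ almost everywhere as $t\to0$.

Now apply Lemma \ref{local} to a difference quotient of $f^j$ in $\bt$, of multi-order $\beta$ and step $h\le1$. The term $S$ is bounded independently of $j$ and $h$. For fixed $h$, the boundary term tends to $0$. Letting $j\to\infty$ and then $h\to0$, we find $\NN(w\,\partial_\bt^\beta f\,1_{t\le1})\in L^{q,\infty}$. Hence
\[
|\partial_\bt^\beta f(t,g)|\le C_\beta\,t^{-Q/2q}\br g^{m}\qquad(t\le1).
\]
By the Cauchy--Fueter equation in $(t,\bt)$, every $\partial_t^kf$ obeys such a bound, with the same power of $t$. Repeated integration in $t$ shows that $\partial_tf$ is locally bounded up to $t=0$. So $f$ extends continuously to the boundary, where it vanishes. For each $y$, the extension of $f(\cdot,\cdot,y)$ by zero is a weak solution of the Cauchy--Fueter equation on $\R^4$, and is thus real analytic. Hence $f=0$, a contradiction.
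\end{proof}

Let $f$ be a vertical translate of an element of $H^p_{max}$. Since $\lambda q>Q$, translating and dilating Lemma \ref{submean} gives
\[
f^+\le CC_\varepsilon M_qf_0+C\varepsilon M_qf^+ .
\]
For $p>q$ the operator $M_q$ is bounded on $L^p$. Taking $\varepsilon$ small proves $(A_p)$.\qed

\subsection{Proof of Theorem \ref{interval} (2)}
Use (c) of Section 2 with $r=p/4$, and write $\PP_0\varphi=(\PP\varphi)_0$. By (b) and (c), $(A_p)$ gives
\begin{equation}\label{Ap}
\|\MM\psi\|_p\le C\|\psi\|_p\quad\text{whenever }\psi=\PP_0\psi\in L^2\text{ and }\MM\psi\in L^p .
\end{equation}
Let $q=(1-\eta)p$ with $0<\eta\le1/4$. The constants below do not depend on $\eta$. Let $\varphi\ne0$ be the boundary value of a vertical translate of an element of $H^q_{max}$. Then $\varphi=\PP_0\varphi$ and $\MM\varphi\in L^q\cap L^\infty$. It suffices to bound $I=\|\MM\varphi\|_q^q$ by $C\|\varphi\|_q^q$.

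Decompose $\varphi$ as in \eqref{CZ}, and put $m_k=2^{-k}\MM\PP_0\varphi^k$. Proposition \ref{atmax} with exponent $r$, and the $L^2$ bounds, give $\int(m_k^r+m_k^2)\le C|\Omega_k|$. Define $\m$ by
\[
\m^q=\sum_k2^{kq}(m_k^r+m_k^2),\qquad\text{so that}\qquad\int\m^q\le CI .
\]
Since $q/r\ge2$ and $q/2\le1/2$, we have
\begin{equation}\label{env}
\MM\PP_0\varphi^k=2^km_k\le\m\,\min(2^k/\m,\ \m/2^k)^{1/2}.
\end{equation}
In particular $|\varphi|\le C\MM\varphi\le C\m$, and $0<\m<\infty$ almost everywhere.

Put $\psi=\sum_k2^{-k\eta}\PP_0\varphi^k$. The series converges in $L^2$, because $\sum2^{-k\eta}|\varphi^k|\le C(\MM\varphi)^{1-\eta}\in L^2$. Fix $g$, and let $c$ be the constant $\m(g)^{-\eta}$. By \eqref{env},
\[
\MM(\psi-c\varphi)(g)\le\sum_k|2^{-k\eta}-c|\,2^km_k(g)\le C\eta\,\m(g)^{1-\eta}.
\]
At the common Lebesgue points of $\varphi$ and $\psi$, this implies
\[
|\MM\psi-\m^{-\eta}\MM\varphi|\le C\eta\,\m^{1-\eta},\qquad |\psi|\le C|\varphi|^{1-\eta}+C\eta\,\m^{1-\eta}.
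\]
Thus $\MM\psi\in L^p$, and \eqref{Ap} yields
\[
I':=\int\m^{q-p}(\MM\varphi)^p\le C\|\varphi\|_q^q+C\eta^pI .
\]
By H\"older's inequality, $I\le(I')^{q/p}(\int\m^q)^{1-q/p}$, so $I\le CI'$. For small $\eta$ the last term is absorbed.\qed

\section{Failure for small exponents: proof of Theorem \ref{failure}}

A regular function of the single variable $x=t+|y|^2+\bt$ is regular on $\U$. On the boundary, Haar measure corresponds to the weight $x_0^{2n-3}$. After a translation and normalization, this weight tends to $e^{x_0}$ as $n\to\infty$. We therefore begin with a counterexample for the limiting weight. For a function periodic with respect to a lattice in $\im\HH$, let $\Av$ denote its mean in $(x_1,x_2,x_3)$.

\begin{prop}\label{entire}
There is a regular function $\phi$ on $\HH$, periodic with respect to a lattice in $\im\HH$, such that $\Av\phi=1$,
\[
|\phi-1|\le Ce^{-3x_0/5}\quad(x_0\ge0),\qquad \log|\phi|\le Ce^{-9x_0/10}\quad(x_0\le0),
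\]
and $\int_\R e^{x_0}\Av\log|\phi|\,dx_0<0$.
\end{prop}

The proof occupies the next three subsections. We write $z=x_0+ix_1$ with $i=\mathbf i$, and $x_0^\pm=\max(\pm x_0,0)$.

\subsection{Reduction to an equation in the plane}
Let $\omega_1,\omega_2,\omega_3$ be unit vectors in $\R^2$ with sum zero, and put
\[
v=\frac13\sum_{l=1}^3\cos\big(2\omega_l\cdot(x_2,x_3)\big),\qquad V=\frac12(\mathbf j\partial_{x_2}+\mathbf k\partial_{x_3})v .
\]
Then $(\mathbf j\partial_{x_2}+\mathbf k\partial_{x_3})V=2v$ and $iV=-Vi$. Hence, for complex-valued $h(z)$,
\[
\overline\partial_x(vh+V\bar h)=2v\,(\partial_{\bar z}h+\bar h)+2V\,\overline{(\partial_{\bar z}h+\bar h)} .
\]
Consequently, if $\Phi$ is entire and the continuous function $W$ is a weak solution of
\begin{equation}\label{vekua}
\partial_{\bar z}W=u\overline W,\qquad u=-e^{-2i\im\Phi},
\end{equation}
then
\begin{equation}\label{ansatz}
\phi=e^\Phi+v\,e^\Phi W+V\,\overline{e^\Phi W}
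\end{equation}
is regular. The mean of $\log|\phi|$ in $(x_2,x_3)$ is $\re\Phi+j(W)$, where
\[
j(a)=\tfrac12\Av\log\big(|1+va|^2+|V|^2|a|^2\big),\qquad a\in\mathbb C .
\]
The function $j$ is upper semicontinuous. Direct computation gives
\[
\Av v=0,\qquad\Av v^2=\Av|V|^2=\tfrac16,\qquad\Av v^3=\tfrac1{18},\qquad\Av v|V|^2=\tfrac1{36}.
\]
By Jensen's inequality, $j(a)\le\frac12\log(1+|a|^2)$. For small real $a$, expanding $\re\log(1+a(v+V))$ gives
\begin{equation}\label{cubic}
j(a)=-\frac{a^3}{108}+O(a^4).
\end{equation}

Put $\mathcal J(W)=\int_{\mathbb C}e^{x_0}j(W)\,dA$. By \eqref{cubic}, we can fix $\varepsilon\in(0,1)$ with $\mathcal J(\varepsilon e^{-|z|})<0$. Our task is to imitate $\varepsilon e^{-|z|}$ by a periodic solution of \eqref{vekua}, with $\Av\Phi=0$.

We use the normalized Cauchy transforms of the plane and of a cylinder:
\begin{align*}
T\sigma(z)&=\frac1\pi\int_{\mathbb C}\Big(\frac1{z-\zeta}+\frac1\zeta\Big)\sigma(\zeta)\,dA(\zeta),\\
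T_P\sigma(z)&=\int_{S_P}k_P(z,\zeta)\sigma(\zeta)\,dA(\zeta),\qquad k_P(z,\zeta)=\frac1P\Big(\coth\frac{\pi(z-\zeta)}P+\coth\frac{\pi\zeta}P\Big).
\end{align*}
Here $S_P=\{|x_1|\le P/2\}$. The bounded function $\sigma$ is compactly supported in the first case and $iP$-periodic in the second. Both transforms vanish at $0$ and are right inverses of $\partial_{\bar z}$. The kernel $k_P$ decays exponentially in $\re\zeta$. For $|\sigma|\le1$, the usual estimate for $P=1$ and scaling give
\begin{equation}\label{loglip}
|T_P\sigma(z)-T_P\sigma(z')|\le C|z-z'|\log\big(2+P/|z-z'|\big).
\end{equation}
So there is an absolute constant $\mu\ge2$ such that
\begin{equation}\label{crude}
|T_P\sigma(z)|\le(\mu-1)|x_0|\qquad(z\in S_P,\ |x_0|\ge P,\ |\sigma|\le1).
\end{equation}
With $\theta=1/(4\mu)$ we have $j(a)\le C\min(|a|^2,|a|^\theta)$. Hence a bound
\begin{equation}\label{dom}
|W(z)|\le C\exp\big(-x_0^++2\mu x_0^--c|x_1|^{3/4}\big)
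\end{equation}
provides an integrable majorant for $e^{x_0}j(W)$. By Fatou's lemma, $\mathcal J$ is upper semicontinuous along pointwise convergent sequences which satisfy \eqref{dom} uniformly.

\subsection{A compactly supported coefficient}
Let $\rho$ be a probability density of Gevrey class $5/4$ supported in $[0,1]$, and let $\eta(z)=\int e^{-\xi z}\rho(\xi)\,d\xi$. Then $\eta(0)=1$, and integration by parts gives $|\eta(z)|\le C\exp(x_0^--|x_1|^{3/4})$. For $r\ge1$ put $R=re^\mu$, $D=\{|z|<R\}$, and
\[
H(z)=\varepsilon\,\eta(z/r)e^{-\mu z},\qquad s_0(z)=-\min(|z|,R)+z\min\big(\mu,\log^+(R/|z|)\big),\qquad W_0=He^{s_0}.
\]
Then $|\partial_{\bar z}s_0|\le1_D$. For $|z|\le r$ we have $W_0=\varepsilon\eta(z/r)e^{-|z|}$, which tends to $\varepsilon e^{-|z|}$ as $r\to\infty$. On $D$ we have $|W_0|\le Ce^{-|z|+2\mu x_0^-}$, so $e^{x_0}j(W_0)\le Ce^{-\theta|z|}$ there. Outside $D$ we have $W_0=e^{-R}H$, which contributes at most $Cre^{-\theta R}$ to $\mathcal J(W_0)$. By Fatou's lemma, we can fix $r$ so large that $\mathcal J(W_0)<0$. From now on constants may depend on $r$.

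For measurable $u$ with $|u|\le1_D$, consider the equation
\begin{equation}\label{fix}
s=T\big(u\,(\overline H/H)\,e^{-2i\im s}\big).
\end{equation}
It implies that $W=He^s$ solves $\partial_{\bar z}W=u\overline W$. This is the classical representation of generalized analytic functions \cite{V}. The functions $T\sigma$ with $|\sigma|\le1_D$ are uniformly bounded and equicontinuous, so a solution exists by the Schauder--Tychonoff theorem.

The solution is unique. Indeed, for two solutions, $h=e^s-e^{s'}$ is bounded, $h(0)=0$, and $\partial_{\bar z}h=\sigma h$ with $|\sigma|\le1_D$. Then $he^{-T\sigma}$ is a bounded entire function, so $h=0$.

Denote the solution by $s[u]$. By compactness and uniqueness, weak-$*$ convergence of $u$ implies locally uniform convergence of $s[u]$. Thus $u\mapsto\mathcal J(He^{s[u]})$ is weak-$*$ upper semicontinuous. It is negative at $u_0=(W_0/\overline W_0)\partial_{\bar z}s_0$, since $s[u_0]=s_0$ by Liouville's theorem.

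The functions
\[
u_\Pi=-1_D\exp\big(-2i\im(e^{-3z/5}\Pi(z))\big),\qquad\Pi\text{ a polynomial},
\]
are weak-$*$ dense in $\{|u|\le1_D\}$. To see this, note that unimodular step functions on small squares are weak-$*$ dense. Shrink the squares slightly, so that they are disjoint and compact. By Runge's theorem, $e^{-3z/5}\Pi$ can approximate any prescribed constant on each of them. We may therefore fix $\Pi$ with
\begin{equation}\label{Pi}
\mathcal J(He^{s[u_\Pi]})<0 .
\end{equation}

\subsection{Proof of Proposition \ref{entire}}
The coefficient in \eqref{vekua} cannot vanish outside $D$, but we can make it oscillate rapidly there. For a large integer $N$ put
\[
\delta=\frac3{10N},\qquad P=\frac{2\pi}\delta,\qquad Z=\frac{1-e^{-\delta z}}\delta,\qquad \Psi=e^{-3z/5}(Z/R)^N,\qquad\Phi=e^{-3z/5}\Pi(Z)+\Psi .
\]
Then $\Phi$ is a linear combination of the functions $e^{-k\delta z}$ with $k\in\mathbb Z$ and $3/5\le k\delta\le9/10$. Let $u_N=-e^{-2i\im\Phi}$. As $N\to\infty$, $Z\to z$ locally uniformly, so $u_N\to u_\Pi$ pointwise in $D$.

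Let $H_N(z)=\sum_{k\in\mathbb Z}H(z+ikP)$. Then $H_N\to H$ locally uniformly, and
\begin{equation}\label{HN}
|H_N|\le C\exp\big(-\mu x_0+x_0^--c|x_1|^{3/4}\big)\quad\text{on }S_P,
\end{equation}
uniformly in $N$. By Poisson summation, $H_N$ is a polynomial of degree $O(N)$ in $e^{-\delta z}$. So it has $O(N)$ zeros modulo $iP$, and factoring it shows that $|H_N'/H_N|\le CN^3$ at distance at least $N^{-2}$ from them.

By \eqref{loglip} and the Schauder--Tychonoff theorem, there is a periodic solution of
\begin{equation}\label{fixN}
s_N=T_P(u_Nb_N),\qquad b_N=(\overline H_N/H_N)\,e^{-2i\im s_N}.
\end{equation}
Then $W_N=H_Ne^{s_N}$ solves \eqref{vekua}. Let $z\in S_P$ with $|x_0|\le P$, and fix $R'>R$. We split the integral in \eqref{fixN} into three regions.

\smallskip
(i) \emph{The disc $|\zeta|\le R'$.} Its contribution is $O(1)$, because
\begin{equation}\label{kP}
|k_P(z,\zeta)|\le C\big(\dist(z-\zeta,iP\mathbb Z)^{-1}+|\zeta|^{-1}+P^{-1}\big).
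\end{equation}

(ii) \emph{The region $|\re\zeta|\ge N\log N$.} Here
\[
|k_P(z,\zeta)|=\frac{|\sinh(\pi z/P)|}{P\,|\sinh(\pi(z-\zeta)/P)\sinh(\pi\zeta/P)|}\le C|z|P^{-2}e^{-\delta|\re\zeta|}.
\]
The contribution is at most $C|z|N^{-3/10}$, which is at most $C|z|^{7/10}$.

\smallskip
(iii) \emph{The remaining region $\Omega\subset S_P$.} We claim that its contribution tends to $0$, uniformly in $z$.

On $\Omega$, for large $N$, we have $|Z(\zeta)|\ge(R+R')/2$ and $|Z(\zeta)|\ge c\min(|\zeta|,N)$. Moreover
\[
\log|\Psi|=-\tfrac35\re\zeta+N\log(|Z|/R).
\]
Considering in turn $\re\zeta\le\sqrt N$, $\sqrt N\le\re\zeta\le N$ and $N\le\re\zeta\le N\log N$, we find $|\Psi|\ge e^{cN}$ on $\Omega$. The function $Z'/Z=\delta/(e^{\delta\zeta}-1)$ and its derivative are bounded on $\Omega$. Hence $\Pi(Z)(R/Z)^N$ and its first two derivatives are $O(e^{-cN})$ there, and
\[
\Phi'=\Psi\Big(\frac3{10}\cdot\frac{3-2e^{\delta\zeta}}{e^{\delta\zeta}-1}+O(e^{-cN})\Big),\qquad|\Phi''|\le CN^2|\Psi| .
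\]
In particular $|\Phi'|\ge cN^{-3}|\Psi|$ at distance at least $N^{-2}$ from $\zeta_0=\delta^{-1}\log\frac32$.

Cover $\Omega$ by a grid of squares of side $\ell=e^{-\sqrt N}$. Discard those which meet $\partial\Omega$, or come within $N^{-2}$, modulo $iP$, of $z$, of $\zeta_0$ or of a zero of $H_N$. Their total area is $O(N^{-3})$, so by \eqref{kP} they contribute $o(1)$. On each remaining square, the identity
\[
u_N=-\partial_\zeta(u_N/\Phi')-u_N\Phi''/(\Phi')^2
\]
shows that the mean of $u_N$ is $O(e^{-cN})$. On the same square, $k_P(z,\cdot)b_N$ is bounded by $N^C$. Its oscillation is at most $N^C\sqrt\ell$, by \eqref{loglip} and the bound on $H_N'/H_N$. Since $|\Omega|\le N^3$, these squares contribute at most $N^{C}(e^{-cN}+\sqrt\ell)=o(1)$. The claim follows.

\smallskip
Taking $R'=2R$, we obtain $|s_N|\le C+C|z|^{7/10}$ for $z\in S_P$ with $|x_0|\le P$. For $|x_0|\ge P$ we have \eqref{crude}. Since $7/10<3/4$, it follows from \eqref{HN} that $W_N1_{S_P}$ satisfies \eqref{dom} uniformly in $N$.

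For $z$ in a compact set, the contributions (ii) and (iii) tend to zero. The contribution (i) is equicontinuous, and its kernel differs from that of $T$ by $o(1)$. So a subsequence of $s_N$ converges locally uniformly. Letting $R'\downarrow R$, we see that the limit solves \eqref{fix} with $u=u_\Pi$. By uniqueness, \eqref{Pi} and upper semicontinuity, there is $N$ with
\[
\int_{S_P}e^{x_0}j(W_N)\,dA<0 .
\]
Fix this $N$ and define $\phi$ by \eqref{ansatz}. The frequencies of $\Phi$ lie in $[3/5,9/10]$. So $\Av\Phi=0$ and $\Av\phi=\Av e^\Phi=1$, and the growth bounds follow from \eqref{dom}. Finally $\Av\log|\phi|=\Av j(W_N)$, which gives the required negative integral.\qed

\subsection{A decaying function on $\U$}

\begin{lem}\label{bubble}
There is $q\in(0,1)$ such that, for all sufficiently large $n$, there is a regular function $b$ on $\U$, continuous up to the boundary, with
\[
|b(t,g)|\le C_k(1+\sqrt t+\|g\|)^{-k}\ \text{ for all }k,\qquad\int_G\big(|1+b_0|^q-1\big)<0 .
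\]
\end{lem}

\begin{proof}
The Fej\'er means in $(x_1,x_2,x_3)$ of the function in Proposition \ref{entire} are regular. They have mean $1$, obey the same bounds, and converge to it locally uniformly. For all of them,
\[
\Av\log|\phi|\le\tfrac12\log\big(1+\Av|\phi-1|^2\big)\le Ce^{-6x_0/5}\qquad(x_0\ge0).
\]
By Fatou's lemma, we may replace $\phi$ by one of these means and keep the integral negative. Solving the Cauchy--Fueter equation for each Fourier mode then shows that $\phi-1$ is a finite right linear combination of the functions
\[
e_\tau(x)=e^{-|\tau|x_0}\Big(\cos(\tau\cdot x')-\frac\tau{|\tau|}\sin(\tau\cdot x')\Big),\qquad\tau\in\im\HH\setminus\{0\},
\]
each of which is regular.

Put $\psi_q(x_0)=\Av|\phi|^q-1$. Then $\psi_q\le Ce^{-6x_0/5}$ for $x_0\ge0$, and $\psi_q\le Ce^{Cq|x_0|}$ for $x_0\le0$. As $q\downarrow0$, $\psi_q/q$ decreases to $\Av\log|\phi|$. So we can fix $q$ such that $e^{x_0}\psi_q^+$ is integrable and $\int e^{x_0}\psi_q<0$.

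Let $\nu=2n-3$. The weights $(1+x_0/\nu)_+^\nu$ increase to $e^{x_0}$, so $\int(1+x_0/\nu)_+^\nu\psi_q<0$ for all large $n$. Fix such an $n$, and put
\[
h(x)=\phi(x-\nu)-1=\sum_\tau e_\tau(x)c_\tau,\qquad \Theta(a)=\int_{\HH^{n-1}}\Av\big(|1+a\,h(|y|^2+\bt)|^q-1\big)\,dy\quad(a\in\R).
\]
Polar coordinates in $y$ show that $\Theta(1)<0$. The function $\Theta$ is continuous, and $|\Theta(a)|\le C|a|$ because $\big||1+x|^q-1\big|\le|x|$.

Choose a real even function $\chi(\bt)=\int\hat\chi(\xi)\cos(\xi\cdot\bt)\,d\xi$, with $\hat\chi\in C_c^\infty(\R^3)$ real and even, such that $\int\Theta(\chi(\bt))\,d\bt<0$. This holds if $\chi$ is close enough in $L^1$ to the indicator of a ball centred at $0$. For large $\Lambda$ put
\[
b(t,\bt,y)=\sum_\tau\int\hat\chi(\xi)\,e_{\tau+\xi/\Lambda}(t+|y|^2+\bt)\,d\xi\;c_\tau .
\]
This function is regular. Integration by parts in $\xi$ gives the required decay, and also, for every $k$,
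\[
b_0=\chi(\bt/\Lambda)\,h(|y|^2+\bt)+O\big(\Lambda^{-1}e^{-c|y|^2}(1+|\bt|/\Lambda)^{-k}\big).
\]
The $q$-th power of the error has integral $O(\Lambda^{3-q})$. By periodicity of $h$, it follows that
\[
\Lambda^{-3}\int_G\big(|1+b_0|^q-1\big)\longrightarrow\int\Theta(\chi(\bt))\,d\bt<0\qquad(\Lambda\to\infty).\qedhere
\]
\end{proof}

\subsection{Wolff's correction argument}

\begin{proof}[Proof of Theorem \ref{failure}]
Take $c_0=q$ from Lemma \ref{bubble}. By Lemma \ref{dim}, we may assume that $n$ is large. Let $\kappa$ be the infimum of $\|f_0\|_q^q$ over all $f\in H^q_{max}$ which are continuous up to the boundary and satisfy $|f(1,0)|=1$. It is finite. If $(A_q)$ holds, then $\kappa>0$ by \eqref{int}.

Choose $L$ so large that
\[
-a:=\int_{B(0,L)}\big(|1+b_0|^q-1\big)+\int_{G\setminus B(0,L)}|b_0|^q<0 .
\]
Given a competitor $f$, choose a ball $B$ with $\int_B|f_0|^q\ge\frac12\|f_0\|_q^q$. For small $r$, let $\Gamma\subset B$ be a maximal set for which the balls $B(\gamma,Lr)$, $\gamma\in\Gamma$, are disjoint. Put
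\[
f^r=f+\sum_{\gamma\in\Gamma}b_{\gamma,r}\,f_0(\gamma).
\]
Since $\#\Gamma=O(r^{-Q})$ and $b$ decays rapidly, $f^r(1,0)\to f(1,0)$ as $r\to0$. Subadditivity of $|\cdot|^q$ and continuity of $f_0$ give
\[
\|f_0^r\|_q^q\le\|f_0\|_q^q-ar^Q\sum_\gamma|f_0(\gamma)|^q+o(1)\le\Big(1-\frac a{2|B(0,2L)|}\Big)\|f_0\|_q^q+o(1),
\]
where we used that the balls $B(\gamma,2Lr)$ cover $B$. The factor on the right is less than $1$ and independent of $f$. Hence $\kappa=0$, and $(A_q)$ fails.
\end{proof}

\section{The regular atomic decomposition: proof of Theorem \ref{main}}

\begin{prop}\label{equiv}
Let $0<p\le1$. Then $H^p(\U)=H^p_{at}(\U)$ if and only if $(A_p)$ holds. In that case the quasi-norms are equivalent.
\end{prop}

\begin{proof}
Assume $(A_p)$ and let $f\in H^p(\U)$. For $0<\varepsilon<T$, put $u_t=f_{t+\varepsilon}-f_{t+T}$. By \eqref{int}, $\sup_{t\le2T}|u_t|\in L^p$, and
\[
\Big\|\sup_{2^j\le t\le2^{j+1}}|u_t|\Big\|_p\le CT2^{-j}\|f\|_{H^p(\U)}\qquad(2^j\ge T).
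\]
So $u\in H^p_{max}$, and $(A_p)$ gives $\|u^+\|_p\le C\|f\|_{H^p(\U)}$. Let $T\to\infty$ and then $\varepsilon\to0$. We obtain $\|f^+\|_p\le C\|f\|_{H^p(\U)}$, and Proposition \ref{atmax} applies.

Assume that $(A_p)$ fails. Given an integer $J$, choose $u$ with $\|u^+\|_p=1$ and $\|u_0\|_p^p<1/J$. By dominated convergence, $\|u_t\|_p^p<1/J$ for $t$ outside a compact interval $I\subset(0,\infty)$. Choose $r_1,\dots,r_J$ so that the intervals $r_j^2I$ are disjoint, and put
\[
U=\sum_{j=1}^Jr_j^{-Q/p}u_{\gamma_j,r_j}.
\]
Then $\|U\|_{H^p(\U)}^p\le2$. If the points $\gamma_j$ are far enough apart, then $\|U^+\|_p^p\ge J/2$. By the open mapping theorem, the continuous inclusion $H^p_{max}\subset H^p(\U)$ is not onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_n$ be the infimum of those $p\in(0,1]$ for which $(A_p)$ holds. By Theorem \ref{endpoint}, this set contains $2/3$. Since $(A_q)$ implies $(W_q)$, Theorem \ref{interval}(1) shows that it is an interval with right endpoint $1$. By Theorem \ref{failure}, $p_n\ge c_0$. By Theorem \ref{interval}(2), the interval is $(p_n,1]$, and so $p_n<2/3$. Lemma \ref{dim} gives $p_{n+1}\le p_n$. Now apply Proposition \ref{equiv}.
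\end{proof}

\section{Boundary values: proof of Theorem \ref{fatou}}

Statement (1) follows from Theorem \ref{main}, Proposition \ref{atmax}, $(A_p)$ and dominated convergence.

Let $p<p_n$. Then $(W_p)$ fails, since otherwise Theorem \ref{interval}(1) would give $(A_{p_n})$.

\begin{lem}\label{block}
For every $\varepsilon\in(0,1)$ there is $\theta>0$ with the following property. If $E\subset G$, $0<|E|\le1/\varepsilon$ and $T,\eta>0$, then there is $U\in H^p_{max}$ such that, with $E'=E\cap\{U^+>1/\varepsilon\}$,
\[
\|U^+\|_p\le1,\qquad|E'|\ge\theta|E|,\qquad\|U_0\|_p^p\le\varepsilon^2|E'|,\qquad\Big\|\sup_{t\ge T}|U_t|\Big\|_p^p\le\eta .
\]
\end{lem}

\begin{proof}
As $(W_p)$ fails, there is $u\in H^p_{max}$ with $m=|\{u^+>2/\varepsilon\}|>0$ and $\|u_0\|_p^p\le\varepsilon^2m/4$. Choose $B=B(0,L)$ so large that
\[
|B|\ge m,\qquad\|u^+\|_p^p\le\varepsilon|B|/2,\qquad\int_{G\setminus B}(u^+)^p\le m/4 .
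\]
Then $u^+>2/\varepsilon$ on a subset of $B$ of measure at least $3m/4$.

For small $r$, the points $\gamma\in E$ with $|B(\gamma,Lr)\setminus E|\le r^Qm/4$ fill at least half of $E$, by the density theorem. Among them choose a maximal set $\Gamma$ for which the balls $B(\gamma,Lr)$ are disjoint. With $\sigma=r^Q\#\Gamma$ we have $2^{-Q-1}|E|\le\sigma|B|\le2|E|$.

Put $U=\sum_{\gamma\in\Gamma}u_{\gamma,r}$. Then $\|U^+\|_p^p\le\sigma\varepsilon|B|/2\le1$. The sum of the tails $u_{\gamma,r}^+1_{G\setminus B(\gamma,Lr)}$ exceeds $1$ on a set of measure at most $\sigma m/4$. Hence $|E'|\ge\sigma m/4$. This gives the second and third inequalities, with $\theta=2^{-Q-3}m/|B|$. Finally,
\[
\Big\|\sup_{t\ge T}|U_t|\Big\|_p^p\le\sigma\Big\|\sup_{t\ge T/r^2}|u_t|\Big\|_p^p\longrightarrow0\qquad(r\to0).\qedhere
\]
\end{proof}

We construct functions $U^1,U^2,\dots$ and heights $1=T_1>T_2>\cdots\to0$ in stages. At stage $k$, take $\varepsilon=2^{-k}$ and start with $E=B_k$, the ball of measure $2^k$ centred at $0$. Apply Lemma \ref{block}, replace $E$ by $E\setminus E'$, and repeat until $|E|\le2^{-k}$. This takes finitely many steps. The sum of $\|U_0^j\|_p^p$ over the stage is at most $2^{-k}$.

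When choosing $U^j$, use $T=T_j$ and $\eta=2^{-j}$. Then use dominated convergence to choose $T_{j+1}<T_j/2$ with
\[
\Big\|\sup_{t\le T_{j+1}}|U_t^j|\Big\|_p^p\le\|U_0^j\|_p^p+2^{-j}.
\]
With $I_j=(T_{j+1},T_j)$, it follows that
\[
h=\sum_j\sup_{t\notin I_j}|U^j_t|\in L^p(G).
\]
By \eqref{int}, the series $f=\sum U^j$ converges locally uniformly to a regular function. Each $t$ lies in at most one $I_j$, so $\|f_t\|_p^p\le1+\|h\|_p^p$. Thus $f\in H^p(\U)$.

By the Borel--Cantelli lemma, almost every $g$ has the following property: $h(g)<\infty$, and for all large $k$ some $U^j$ of stage $k$ satisfies $(U^j)^+(g)>2^k$. Once $2^k>h(g)$, a height $t$ with $|U^j(t,g)|>2^k$ must lie in $I_j$. At that height $|f(t,g)|\ge2^k-h(g)$. Hence $\limsup_{t\to0}|f(t,g)|=\infty$, which proves (2).\qed

\end{document}
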